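# A short proof of the tensor product theorem for adelic vector bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chen–Moriwaki theorem on slopes of tensor products over an adelic curve with perfect underlying field. We obtain it in its sharp form, Bost's conjecture, which Chen and Yuan recently proved for countable fields of characteristic zero. A Chernoff bound replaces their estimates for covolumes of Specht lattices. The intermediate value theorem replaces the optimal instability filtrations used in both earlier proofs.

## 1. Introduction

### 1.1. Statement

We follow [CM]. A *proper adelic curve* is a field $K$ with absolute values $|\cdot|_\omega$ indexed by a measure space $(\Omega,\mathcal A,\nu)$, such that $\omega\mapsto\log|a|_\omega$ is integrable with integral $0$ for every $a\in K^\times$. The Archimedean absolute values are normalized as usual. They are indexed by a set $\Omega_\infty$ of finite measure. To make degrees measurable, [CM] assumes that $\mathcal A$ is discrete or that $K$ has a countable subfield dense in every completion $K_\omega$. We make no other use of this assumption.

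An *adelic vector bundle* is a finite-dimensional $K$-vector space $E$ with a measurable family of norms on the spaces $E\otimes K_\omega$, such that $\log\|x\|_\omega$ has an integrable upper bound for each nonzero $x$ in $E$ or $E^\vee$. It is *Hermitian* if its non-Archimedean norms are ultrametric and its Archimedean norms come from inner products. For $0\ne\eta\in\det E$, put
$$
\|\eta\|_\omega=\inf_{\eta=x_1\wedge\dots\wedge x_n}\prod_i\|x_i\|_\omega,\qquad
\deg E=-\int\log\|\eta\|_\omega,\qquad
\mu(E)=\frac{\deg E}{\dim E}.
$$
Subspaces and quotients carry the induced norms. Let $\mu_{\max}(E)$ be the supremum of the slopes $\mu$ of the nonzero subspaces, and $\mu_{\min}(E)$ the infimum of the slopes of the nonzero quotients. Call $E$ *semistable* if $\mu_{\max}(E)=\mu(E)$.

At a non-Archimedean place, a tensor product carries the $\varepsilon$-norm, that is, the norm of a tensor as a multilinear form on the duals. At an Archimedean place, a tensor product of Hermitian bundles carries the Hilbert–Schmidt norm, unless we say otherwise.

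**Theorem.** *Let $K$ be perfect, and let $E,F$ be nonzero Hermitian adelic vector bundles. Then*
$$
\mu_{\max}(E\otimes F)=\mu_{\max}(E)+\mu_{\max}(F),\qquad
\mu_{\min}(E\otimes F)=\mu_{\min}(E)+\mu_{\min}(F).
$$

We deduce the full tensor product theorem of [CM], namely Theorem 5.6.1 and Corollary 5.6.2 there. It supplies the tensorial minimal slope property used in the last two chapters of that book.

Let $E_1,\dots,E_d$ be nonzero adelic vector bundles, and let $Q$ be a nonzero quotient of $E_1\otimes\dots\otimes E_d$. Write $Q_\pi$ for $Q$ with the quotient norms obtained by using the projective tensor norm at the Archimedean places. This is the $\varepsilon,\pi$-tensor product of [CM]. Put
$$
\Delta=\nu(\Omega_\infty)\sum_j\log\dim E_j .
$$
If the $E_j$ are Hermitian, let $(E_j^t)_{t\in\mathbb R}$ be their Harder–Narasimhan filtrations (Lemma 1). Let $T^t\subset Q$ be the sum of the images of the spaces $E_1^{t_1}\otimes\dots\otimes E_d^{t_d}$ with $\sum t_j=t$. Its mean weight is
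$$
w(Q)=\frac1{\dim Q}\sum_t t\,\dim(T^t/T^{>t}),
$$
and clearly $w(Q)\ge\sum_j\mu_{\min}(E_j)$.

**Corollary.** *Let $K$ be perfect.*

1. *If the $E_j$ are Hermitian, then $\mu(Q)\ge w(Q)$ and $\mu(Q_\pi)\ge w(Q)-\frac12\Delta$.*
2. *In general, $\mu(Q_\pi)\ge\sum_j\mu_{\min}(E_j)-\Delta$.*

Applying these bounds to the quotients of $Q$ gives the corresponding bounds on minimal slopes.

### 1.2. Previous results

Over number fields, the Theorem was conjectured by Bost. Versions with an error logarithmic in the ranks were proved by Chen [Ch], André [An], Gaudron–Rémond [GR] and Bost–Chen [BC].

Chen and Moriwaki [CM] give the three inequalities of the Corollary with errors $\frac12\Delta,\Delta,\frac32\Delta$ in place of $0,\frac12\Delta,\Delta$. For quotients that are semistable in the sense of geometric invariant theory, they use explicit invariants. For the others, they follow the method of Kempf [Ke], Ramanan–Ramanathan [RR] and Totaro [To]. They construct an optimal destabilizing filtration, prove a variational inequality for it, and carry the Harder–Narasimhan filtrations of its graded pieces through an induction.

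Chen and Yuan [CY] recently proved the Theorem for countable $K$ of characteristic zero, settling Bost's conjecture. They keep the instability argument of [CM]. They remove the error by showing that integral Specht lattices of rectangular shape have sublinear slope. That estimate uses norms of seminormal basis vectors, an exact law for the prefixes of a random standard tableau, and a bound on the gaps between row lengths.

### 1.3. What is new

The contribution of this paper is the proof. Each of the two substantial steps above is replaced by an elementary argument.

* **A dimension count replaces the Archimedean estimates (§4).** A subspace of $E^{\otimes N}$ whose slope exceeds $N\mu(E)$ by a fixed multiple of $N$ has exponentially small relative dimension. We use rectangular Specht modules, as [CY] does, but only their irreducibility and their dimension. No lattice or covolume appears.
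* **A deformation replaces the optimal filtration (§5).** We install an arbitrary destabilizing filtration at one new, trivially valued place. We then scale it until a factor has just ceased to be semistable, where induction on the rank applies.

Beyond linear algebra and the Hahn–Banach theorem, we quote only the two textbook results stated in §3.

Some ingredients are familiar. Section 2 is the standard slope formalism, included for completeness. The identification of filtrations with trivially valued places is from [CM]. Laws of large numbers for filtrations of tensor products appear in Faltings–Wüstholz [FW]. In positive characteristic, Proposition 4 is proved by the classical device of applying the product formula to an invariant, as in [Ch, CM].

## 2. The slope formalism

**Norms.** We use the standard Gram–Schmidt facts about Hermitian norms over a complete valued field; see [BE, §§1–2] for the ultrametric case. Such a norm can be approximated, within a factor arbitrarily close to $1$, by a norm having an orthogonal basis. For the latter, every flag is split by an orthogonal basis. Orthogonal bases induce orthogonal bases, with the expected lengths, of duals, tensor products, exterior powers and scalar extensions.

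It follows that tensor products, duals and scalar extensions commute with one another. Duality exchanges subspace and quotient norms, and the other two operations preserve them. Determinant norms are multiplicative in exact sequences. For a subspace $U\subset E$, the norm on $\det U$ is induced by the norm on $\bigwedge^{\dim U}E$.

**Measurability can be ignored.** Let $\mathcal D$ be the space of all real functions on $\Omega$ whose absolute value is bounded almost everywhere by an integrable function. By Hahn–Banach, the integral extends to a linear form on $\mathcal D$ majorized by the upper integral. This extension is positive.

From now on, a *curve* means a field $K$ with normalized absolute values indexed by a set $\Omega$, together with:

* a vector space $\mathcal D$ of real functions on $\Omega$ that contains $\log|a|$ for all $a\in K^\times$, and contains $f$ whenever $|f|\le|g|$ with $g\in\mathcal D$;
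* a positive linear form $\int$ on $\mathcal D$ such that $\int\log|a|=0$ for all $a\in K^\times$.

A *bundle* means a finite-dimensional $K$-vector space with a family of Hermitian norms that differ by a factor at most $e^{g(\omega)}$, for some $g\in\mathcal D$, from the norms making a fixed basis orthonormal. The choice of basis is immaterial, since $1_{\Omega_\infty}=\log^+|2|/\log 2$ lies in $\mathcal D$.

Hermitian adelic vector bundles are bundles in this sense, with the same degrees. We prove the Theorem for all bundles on all curves with $K$ perfect.

**Degrees.** Integrating the local identities gives
$$
\deg E=\deg U+\deg(E/U),\qquad \deg E^\vee=-\deg E,\qquad \mu(E\otimes F)=\mu(E)+\mu(F).
$$
In particular $\mu_{\min}(E)=-\mu_{\max}(E^\vee)$.

A *contraction* is a linear map of norm at most $1$ at every place. If $A\to B$ is a bijective contraction, then $\deg A\le\deg B$. Applying this to $U/(U\cap U')\to(U+U')/U'$ gives
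$$
\deg U+\deg U'\le\deg(U+U')+\deg(U\cap U'). \tag{1}
$$
Similarly, let $0=M_0\subset\dots\subset M_k=M$ be a flag, let $U\subset M$, and let $U_i$ be the image of $U\cap M_i$ in $M_i/M_{i-1}$. Then
$$
\dim U=\sum_i\dim U_i,\qquad \deg U\le\sum_i\deg U_i. \tag{2}
$$
Taking a complete flag shows that the degrees of the subspaces of $M$ are bounded above.

**Lemma 1** (Harder–Narasimhan). *Let $E$ be a nonzero bundle and $t\in\mathbb R$. There is a largest subspace $E^t$ maximizing $\psi(U)=\deg U-t\dim U$. Moreover:*

* *(a) Nonzero quotients of $E^t$ have slope $\ge t$. Nonzero subspaces of $E/E^t$ have slope $<t$.*
* *(b) $E^t\ne0$ for $t=\mu_{\max}(E)$.*
* *(c) If $\mu_{\min}(A)\ge t$, then every contraction $A\to E$ has image in $E^t$.*

*Proof.* Choose a maximizing sequence $(U_i)$ for $\psi$ of constant dimension, with this dimension as large as possible. By (1), the sequence $(U_i+U_{i+1})$ is also maximizing. Hence $(U_i)$ is eventually constant, and the maximum is attained. By (1) again, a sum of maximizers is a maximizer. This defines $E^t$, and (a) follows from additivity of degree.

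For $t=\mu_{\max}(E)$ there is a maximizing sequence of nonzero subspaces, which gives (b). In (c), a nonzero image of $A$ in $E/E^t$ would have slope $\ge t$, contradicting (a). ∎

**Lemma 2** (Galois descent). *Let $L/K$ be a finite Galois extension. There are a curve with field $L$ and bundle structures on the spaces $E_L=E\otimes_KL$, compatible with subspaces and tensor products, such that $\deg E_L=\deg E$ and $\mu_{\max}(E_L)=\mu_{\max}(E)$.*

*Proof.* Let $\Gamma$ be the Galois group. Extend each $|\cdot|_\omega$ to $L$, and extend the norms by extension of scalars. Index the new places by $\Omega\times\Gamma$, and put
$$
|a|_{\omega,\sigma}=|\sigma a|_\omega,\qquad
\|x\|_{\omega,\sigma}=\|\sigma x\|_\omega,\qquad
\int f=\frac1{|\Gamma|}\sum_\sigma\int f(\cdot,\sigma),
$$
where each $f(\cdot,\sigma)$ is required to lie in $\mathcal D$. For $a\in L^\times$, the function $\log|a|$ meets this requirement: bound $|a|$ and $|a^{-1}|$ by the coefficients of their minimal polynomials. The product formula for $a$ is the one for $N_{L/K}(a)$.

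Clearly $\deg U_L=\deg U$ for every subspace $U\subset E$. The group $\Gamma$ permutes the subspaces of $E_L$ and preserves their degrees. Thus $(E_L)^t$ is $\Gamma$-stable, hence defined over $K$. Taking $t=\mu_{\max}(E_L)$ gives the equality of maximal slopes. ∎

## 3. Two classical results

**The Hilbert–Mumford criterion** ([MFK, Theorem 2.1], with [Ha] in positive characteristic). Let a reductive group over an algebraically closed field act linearly on a finite-dimensional space, and let $v$ be a nonzero vector. Then either some homogeneous invariant polynomial of positive degree is nonzero at $v$, or some one-parameter subgroup $\lambda$ satisfies $\lim_{s\to0}\lambda(s)v=0$.

We apply this over $\overline K$ to $H=\mathrm{SL}(E)\times\mathrm{SL}(F)$ and to the Plücker vector $v=v_1\wedge\dots\wedge v_r$ of a nonzero subspace $V\subset E\otimes F$. One of the following holds.

* **(I)** There is an $H$-invariant homogeneous polynomial $P$ of degree $k\ge1$ on $\bigwedge^r(E\otimes F)$ with $P(v)\ne0$.
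* **(II)** There are bases $(e_i)$ of $E_{\overline K}$ and $(f_j)$ of $F_{\overline K}$, and integers $a_i,b_j$ with $\sum a_i=\sum b_j=0$, with the following property. If $e_i\otimes f_j$ is given weight $a_i+b_j$, then every wedge monomial occurring in $v$ has positive total weight.

Taking invariants commutes with field extension. In (I) we may therefore assume that $P$ has coefficients in the prime field, relative to any chosen $K$-bases of $E$ and $F$.

**Schur–Weyl duality and the dimension formula** ([FH, §§4.1, 6.1, 15.3]). Let $A$ be a vector space of dimension $n$ in characteristic zero, and let $N=nq$. Then
$$
I_N(A):=(A^{\otimes N})^{\mathrm{SL}(A)}
$$
is the absolutely irreducible representation of $\mathfrak S_N$ attached to the partition $(q,\dots,q)$. Its dimension is
$$
\dim I_N(A)=N!\prod_{i=0}^{n-1}\frac{i!}{(q+i)!}=n^Ne^{-o(N)}. \tag{3}
$$
The last equality, for fixed $n$, is Stirling's formula.

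## 4. Subspaces with a nonvanishing invariant

**Lemma 3.** *Let $A$ be a bundle of rank $n\ge1$, and let $c\ne\mu(A)$ be real. There is $\theta\in(0,1)$ such that the following hold for all $N\ge1$.*

* *If $c>\mu(A)$, every subspace of $A^{\otimes N}$ of slope $\ge cN$ has dimension at most $(\theta n)^N$.*
* *If $c<\mu(A)$, every quotient of $A^{\otimes N}$ of slope $\le cN$ has dimension at most $(\theta n)^N$.*

*Proof.* Choose any complete flag of $A$, with successive quotients $L_1,\dots,L_n$, and put $x_i=\deg L_i-c$. The lexicographic flag of $A^{\otimes N}$ has successive quotients $L_{i_1}\otimes\dots\otimes L_{i_N}$. The quotient indexed by $I=(i_1,\dots,i_N)$ has degree $cN+x_I$, where $x_I=x_{i_1}+\dots+x_{i_N}$.

By (2), for each subspace $U\subset A^{\otimes N}$ there is a set $B$ of $\dim U$ multi-indices with
$$
\deg U\le\sum_{I\in B}(cN+x_I),\qquad\text{and hence}\qquad
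\deg(A^{\otimes N}/U)\ge\sum_{I\notin B}(cN+x_I).
$$
If $\mu(U)\ge cN$, then $\sum_{I\in B}x_I\ge0$. For $s>0$ we get
$$
|B|\le\sum_{I\in B}(1+sx_I)\le\sum_{I\in B}e^{sx_I}\le\Big(\sum_{i=1}^ne^{sx_i}\Big)^N.
$$
At $s=0$, the function $\sum_ie^{sx_i}$ has value $n$ and derivative $n(\mu(A)-c)$. When $c>\mu(A)$, it is therefore less than $n$ for small $s>0$. This proves the first assertion. For the second, use the complement of $B$ and a small $s<0$. ∎

**Proposition 4.** *Let $E,F$ be bundles, and let $V\subset E\otimes F$ be a nonzero subspace satisfying* (I). *Then $\mu(V)\le\mu(E)+\mu(F)$.*

Write $G=E\otimes F$, and let $m,n,r$ be the ranks of $E,F,V$.

*Proof in characteristic zero.* Suppose not, and choose $c$ with $\mu(G)<c<\mu(V)$. Let $N$ be a large multiple of $krmn$.

Polarize $P^{N/(kr)}$ to obtain a linear form on $(\bigwedge^rG)^{\otimes N/r}$, and pull it back to $G^{\otimes N}=E^{\otimes N}\otimes F^{\otimes N}$. The result is an $H$-invariant linear form, that is, an element
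$$
\varphi\in J:=I_N(E^\vee)\otimes I_N(F^\vee).
$$
The tensor
$$
z=\Big(\frac1{r!}\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}(\sigma)\,v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(r)}\Big)^{\otimes N/r}
$$
lies in $I_N(V)$, and $\varphi(z)=P(v)^{N/(kr)}\ne0$.

Let $W=(G^{\otimes N})^{cN}$ be the subspace given by Lemma 1. The group $\mathfrak S_N\times\mathfrak S_N$ acts on $E^{\otimes N}\otimes F^{\otimes N}$ by isometries, so it preserves $W$. There are two cases.

*Case 1: $\varphi|_W\ne0$.* The restriction map $J\to W^\vee$ is nonzero and $\mathfrak S_N\times\mathfrak S_N$-equivariant. Since $J$ is irreducible, this map is injective. By (3),
$$
\dim W\ge(mn)^Ne^{-o(N)}.
$$
But $\mu(W)\ge cN$ by Lemma 1(a). For large $N$ this contradicts Lemma 3 applied to $G$.

*Case 2: $\varphi|_W=0$.* Then $z\notin W$. Put $R=V^{\otimes N}/(V^{\otimes N}\cap W)$. The map $I_N(V)\to R$ is nonzero and equivariant for the diagonal $\mathfrak S_N$. Since $I_N(V)$ is irreducible, this map is injective. By (3),
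$$
\dim R\ge r^Ne^{-o(N)}.
$$
But $R\to G^{\otimes N}/W$ is an injective contraction, so $\mu(R)<cN$ by Lemma 1(a). For large $N$ this contradicts Lemma 3 applied to $V$. ∎

*Proof in characteristic $p>0$.* All places are non-Archimedean. Choose bases of $E$ and $F$, let $\alpha\in\det E$ and $\beta\in\det F$ be their wedge products, and take $P$ with coefficients in $\mathbb F_p$. We claim that at every place
$$
|P(v)|_\omega\,\|\alpha\|_\omega^{kr/m}\,\|\beta\|_\omega^{kr/n}\le\|v\|_\omega^k. \tag{4}
$$
After approximating the norms and extending scalars to a large enough algebraically closed valued field, we may assume that both norms have orthonormal bases. They are then the pullbacks of the maximum norms by matrices $g\in\mathrm{GL}_m$ and $h\in\mathrm{GL}_n$. Thus $\|\alpha\|_\omega=|\det g|$ and $\|\beta\|_\omega=|\det h|$, and $\|v\|_\omega$ is the largest absolute value of a coordinate of $(g,h)v$.

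Write each of $g,h$ as a scalar times a matrix of determinant $1$. By invariance and homogeneity, the left side of (4) equals $|P((g,h)v)|$. The ultrametric inequality now gives (4).

Take logarithms in (4) and integrate. By the product formula,
$$
-kr\,\mu(E)-kr\,\mu(F)\le-kr\,\mu(V).\qquad∎
$$

## 5. Proof of the Theorem

By duality it suffices to treat $\mu_{\max}$. Tensoring subspaces gives the inequality $\ge$. We prove the inequality $\le$ by induction on $\dim E+\dim F$, for all curves with perfect field at once. Call $(E,F)$ a *counterexample* if some nonzero $V\subset E\otimes F$ satisfies
$$
\mu(V)>\mu_{\max}(E)+\mu_{\max}(F).
$$
Fix the total rank, and assume there is no counterexample of smaller total rank.

**Step 1: in a counterexample, both factors are semistable.** Suppose that $E$, say, is not semistable. By Lemma 1, $E'=E^{\mu_{\max}(E)}$ is a nonzero proper subspace, and both $E'$ and $E/E'$ have maximal slope at most $\mu_{\max}(E)$. By induction, $E'\otimes F$ and $(E/E')\otimes F$ have maximal slope at most $\mu_{\max}(E)+\mu_{\max}(F)$. By (2), so does $E\otimes F$.

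**Step 2: any counterexample deforms to one that contradicts Step 1.** Let $(E,F)$ be a counterexample, with subspace $V$. By Proposition 4, alternative (I) fails, so (II) holds. Since $K$ is perfect, the bases in (II) are defined over a finite Galois extension. By Lemma 2, we may replace $K$ by that extension.

Add to the curve one new place $*$ of mass $1$, carrying the trivial absolute value. The product formula is unaffected. For $\tau\ge0$, extend $E$ and $F$ to bundles $E_\tau$ and $F_\tau$ on the new curve by setting
$$
\Big\|\sum_i x_ie_i\Big\|_*=\max_{x_i\ne0}e^{-\tau a_i},\qquad
\Big\|\sum_j y_jf_j\Big\|_*=\max_{y_j\ne0}e^{-\tau b_j}.
$$
For a subspace of $E$, $F$ or $E\otimes F$, the new place adds to the degree $\tau$ times the least weight of a monomial occurring in its Plücker vector. Write $V_\tau$ for $V$ as a subspace of $E_\tau\otimes F_\tau$. By (II),
$$
\mu(E_\tau)=\mu(E),\qquad\mu(F_\tau)=\mu(F),\qquad\mu(V_\tau)\ge\mu(V).
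$$

Consider the function
$$
M(\tau)=\mu_{\max}(E_\tau)+\mu_{\max}(F_\tau).
$$
It has three properties.

* It is continuous. Indeed, the slope of each subspace of $E_\tau$ or $F_\tau$ is affine in $\tau$, with derivative at most $\max_{i,j}(|a_i|,|b_j|)$ in absolute value.
* By Step 1, $M(0)=\mu(E)+\mu(F)<\mu(V)$.
* It tends to $\infty$ with $\tau$. Indeed, some $a_i$ or $b_j$ is positive, so the degree of the corresponding line tends to $\infty$, and both summands are bounded below.

By the intermediate value theorem, there is $\tau$ with
$$
\mu(E_\tau)+\mu(F_\tau)<M(\tau)<\mu(V)\le\mu(V_\tau).
$$
Since $M(\tau)<\mu(V_\tau)$, the pair $(E_\tau,F_\tau)$ is a counterexample of the same total rank. By the first inequality, one of its factors is not semistable. This contradicts Step 1. ∎

## 6. Proof of the Corollary

**(1)** By the Theorem, each nonzero space $E_1^{t_1}\otimes\dots\otimes E_d^{t_d}$ has minimal slope at least $\sum t_j$. Thus $T^t$ is spanned by images of contractions from bundles of minimal slope at least $t$. Lemma 1(c) and (a), applied to the bundle $T^t$, show that its nonzero quotients have slope at least $t$. Hence
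$$
\deg Q=\sum_t\deg(T^t/T^{>t})\ge\sum_tt\,\dim(T^t/T^{>t}),
$$
which says that $\mu(Q)\ge w(Q)$.

Put $n_j=\dim E_j$. At an Archimedean place, choose orthonormal bases of the factors. A tensor $y$ with coordinates $y_I$ has projective norm
$$
\|y\|_\pi\le\sum_I|y_I|\le(n_1\cdots n_d)^{1/2}\Big(\sum_I|y_I|^2\Big)^{1/2}. \tag{5}
$$
Passing to quotient norms and integrating gives $\mu(Q_\pi)\ge\mu(Q)-\frac12\Delta$.

**(2)** We replace each $E_j$ by a Hermitian bundle $E_j'$ on the same vector space.

At a non-Archimedean place, take the double dual norm. It is ultrametric and no larger than the original norm. It has the same dual norm, so it gives the same $\varepsilon$-tensor norm.

At an Archimedean place, choose an Auerbach basis, that is, a basis of unit vectors whose determinant has maximal absolute value. By Cramer's rule, the coordinates of any vector $x$ satisfy $|x_i|\le\|x\|$. Declare this basis orthonormal. The new norm satisfies
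$$
n_j^{-1/2}\|x\|\le\|x\|'\le n_j^{1/2}\|x\|.
$$

By §2, these choices need not be measurable. Comparing quotient norms gives
$$
\mu_{\min}(E'_j)\ge\mu_{\min}(E_j)-\tfrac12\nu(\Omega_\infty)\log n_j.
$$
Inequality (5) still holds for the projective norm of the original factors, because the chosen basis vectors have original norm $1$. Let $Q'$ denote $Q$ as a quotient of $E'_1\otimes\dots\otimes E'_d$. By (5) and part (1),
$$
\mu(Q_\pi)\ge\mu(Q')-\tfrac12\Delta\ge\sum_j\mu_{\min}(E'_j)-\tfrac12\Delta\ge\sum_j\mu_{\min}(E_j)-\Delta.\qquad∎
$$
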